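\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\A{\mathcal A}
\newcommand\G{\mathcal G}
\newcommand\E{\mathscr E}
\newcommand\CC{\mathcal C}
\newcommand\C{\mathbf C}
\newcommand\R{\mathbf R}
\newcommand\T{\mathbf T}
\newcommand\Z{\mathbf Z}
\newcommand\go{\Sigma^{(0)}}
\newcommand\hA{\hat\A}
\newcommand\hS{\widehat\Sigma}
\newcommand\hacg{\hA\rtimes\G}
\newcommand\sys{\G,\Sigma,\E,\kappa}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{$C^*$-algebras of groupoid extensions without disintegration}
\author{Claude}
\date{Autonomous unpublished manuscript}

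\begin{abstract}
Ionescu, Kumjian, Renault, Sims and Williams proved that the $C^*$-algebra of a groupoid $\Sigma$ with a normal subgroup bundle $\A$ is a twisted crossed product of $C^*(\A)$, and that the reduced algebras also agree when $\A$ is amenable. We give a short proof based on a Cauchy--Schwarz inequality in the convolution algebra of $\Sigma$. It needs no disintegration theorem, no quasi-invariant measures and no countability hypothesis. The same inequality yields their description of $C^*(\Sigma)$ by a $\T$-groupoid when $\A$ is abelian.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this paper is to give an elementary proof of the first step in Mackey's normal subgroup analysis for groupoids. For groups this step is Green's theorem \cite[Proposition~1]{Gre}, which writes the $C^*$-algebra of a group as a twisted crossed product of the $C^*$-algebra of a closed normal subgroup. Ionescu, Kumjian, Renault, Sims and Williams \cite[Theorem~2.11]{IKRSW} extended it to a second countable groupoid $\Sigma$ with a normal subgroup bundle $\A$. The isomorphism is given by an explicit map $j$ on $C_c(\Sigma)$, and the difficulty is to show that $j$ is isometric. Both their proof and the later one of Renault \cite{Ren20} do so by disintegrating representations.

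We prove an inequality instead. Suppose first that $\Sigma$ is a discrete group and that $f=f_1+\dots+f_n$, with the $f_i$ supported on distinct cosets of $\A$. Then
\[
 f^**f\le n\sum_i f_i^**f_i=n\,(f^**f)|_\A ,
\]
because the difference is a sum of squares. So the norm of $f$ in $C^*(\Sigma)$ is controlled by a norm in $C^*(\A)$. The groupoid version, with $\G=\Sigma/\A$ and $p:\Sigma\to\G$ the quotient map, is
\[
 \|(\phi\circ p)f\|_{C^*(\Sigma)}^2\le
 \Bigl(\sup_u\int_\G|\phi|^2\,d\alpha^u\Bigr)\,
 \bigl\|(f^**f)|_\A\bigr\|_{C^*(\A)}
\]
for $\phi\in C_c(\G)$ and $f\in C_c(\Sigma)$. It follows from the positivity of a Gram matrix and one change of variables, and it shows that $j^{-1}$ is contractive. The same argument with $\A$ replaced by the unit space shows that $j$ is contractive.

Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:ext} we construct the twisted system and the map $j$, and we prove the main result, Theorem~\ref{thm:main}, for both full and reduced norms. No result of \cite{IKRSW} is assumed. Earlier proofs, and the ideas that we borrow, are discussed in Remarks~\ref{rem:earlier} and~\ref{rem:credit}.

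In Section~\ref{sec:abelian} the bundle $\A$ is abelian. We deduce the second main result of \cite{IKRSW}, which identifies $C^*(\Sigma)$ with the $C^*$-algebra of a $\T$-groupoid over $\hacg$ (Theorem~\ref{thm:abelian}). In Section~\ref{sec:examples} we check that the usual definitions of the full norm agree, and we give examples showing that the theorems do not follow from a comparison of $I$-norms.

\section{Preliminaries}\label{sec:prelim}

Groupoids are locally compact and Hausdorff, but need not be second countable. We write $X*Y$ for a fibre product over the unit space. A net of functions converges \emph{in the inductive-limit topology} if it converges uniformly with supports in a fixed compact set. By the Tietze and Stone--Weierstrass theorems, sums of products $\phi(x)g(y)$ of compactly supported continuous functions are dense in $C_c(X*Y)$ in this sense. This justifies every interchange of integrals below, as well as the continuity of integrals along fibres.

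\subsection{Convolution algebras}

Let $\Sigma$ be a groupoid with Haar system $\{\lambda^u\}$, and let $\lambda_u$ be the image of $\lambda^u$ under inversion. The operations on $C_c(\Sigma)$ are
\[
 f*g(\sigma)=\int f(\tau)g(\tau^{-1}\sigma)\,d\lambda^{r(\sigma)}(\tau)
 \quad\text{and}\quad f^*(\sigma)=\overline{f(\sigma^{-1})},
\]
so that
\begin{equation}\label{eq:star}
 g^**h(\rho)=\int\overline{g(\sigma)}\,h(\sigma\rho)\,d\lambda_{r(\rho)}(\sigma).
\end{equation}
Put $\|f\|_I=\sup_u\max\{\lambda^u(|f|),\lambda_u(|f|)\}$. The \emph{full norm} $\|\cdot\|$ is the largest $C^*$-seminorm dominated by $\|\cdot\|_I$, and $C^*(\Sigma)$ is the completion. We use these conventions for groups too. Multiplication by the inverse square root of the modular function converts them to the customary ones.

Call a seminorm \emph{continuous} if, on the functions supported in any given compact set, it is bounded by a multiple of the supremum norm. The $I$-norm and the full norm are continuous.

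\begin{lemma}\label{lem:squares}
Let $m:\go\to M_n(\C)$ be continuous with positive semidefinite values, and let $g_1,\dots,g_n\in C_c(\Sigma)$. Then
\[
 \sum_{i,k}g_i^**\bigl((m_{ik}\circ r)g_k\bigr)=\sum_l h_l^**h_l
\]
for some $h_1,\dots,h_n\in C_c(\Sigma)$. Consequently $N((v\circ r)g)\le\|v\|_\infty N(g)$ for every $C^*$-seminorm $N$, every $v\in C_0(\go)$ and every $g\in C_c(\Sigma)$.
\end{lemma}

\begin{proof}
By \eqref{eq:star}, $((v\circ r)g)^**h=g^**((\bar v\circ r)h)$ for any continuous $v$. So we can take $h_l=\sum_k((m^{1/2})_{lk}\circ r)g_k$. For the last assertion take $n=1$ and $m=\|v\|_\infty^2-|v|^2$.
\end{proof}

\subsection{Bundles of $C^*$-algebras}\label{sec:bundles}

We need the following facts from \cite[Appendix~C]{Wil}. A $C_0(X)$-algebra $B$ is the algebra $\Gamma_0(X;\E)$ of $C_0$-sections of an upper-semicontinuous $C^*$-bundle $\E$, with the supremum norm. The fibre $E(x)$ is the quotient of $B$ by the seminorm
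\begin{equation}\label{eq:fibre}
 \|b(x)\|=\inf\{\|vb\|:v\in C_c(X),\ 0\le v\le1,\ v(x)=1\}.
\end{equation}
A map $F:Y\to\E$ covering a continuous map $q:Y\to X$ is continuous at $y_0$ provided that, for each $\epsilon>0$, there is a continuous $F':Y\to\E$ covering $q$ with $\|F-F'\|<\epsilon$ near $y_0$.

\subsection{Twisted crossed products}\label{sec:twisted}

Let $\A$ be a closed subgroupoid of $\Sigma$ that contains $\go$ and is a bundle of groups $A(u)$. Suppose that $\A$ has a Haar system $\{\beta^u\}$, and that $\sigma A(s(\sigma))\sigma^{-1}=A(r(\sigma))$ for all $\sigma$. We then call $\A$ a \emph{wide normal subgroup bundle with a Haar system}. Write $p(\sigma)=\dot\sigma$ for the quotient map onto $\G=\Sigma/\A$.

If $U\subset\Sigma$ is open, then $U\A$ is the union of the open sets on which $\int f(\sigma a)\,d\beta^{s(\sigma)}(a)>0$, for $0\le f\in C_c(U)$. So $p$ is open. Since $\A$ is closed, it follows that $\G$ is a locally compact Hausdorff groupoid with unit space $\go$. If $\phi$ is a function on $\G$ and $f$ is a function on $\Sigma$, we abbreviate $(\phi\circ p)f$ to $\phi f$.

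A \emph{twisted system} consists of an upper-semicontinuous $C^*$-bundle $\E$ over $\go$, a continuous action of $\Sigma$ by isomorphisms $\vartheta_\sigma:E(s(\sigma))\to E(r(\sigma))$, and homomorphisms $\kappa$ from the groups $A(u)$ to the unitary multipliers of $E(u)$. We require that $(t,e)\mapsto\kappa(t)e$ be continuous and that
\begin{equation}\label{eq:twist}
 \vartheta_t(e)=\kappa(t)e\kappa(t)^*\quad\text{and}\quad
 \kappa(\sigma t\sigma^{-1})=\vartheta_\sigma(\kappa(t))\qquad(t\in\A).
\end{equation}
Let $\CC=C_c(\sys)$ be the space of continuous maps $F:\Sigma\to\E$ such that $F(\sigma)\in E(r(\sigma))$, $F(t\sigma)=F(\sigma)\kappa(t)^*$ for $t\in\A$, and $p(\supp F)$ is compact. Note that $\|F(\sigma)\|$ is an upper-semicontinuous function of $\dot\sigma$. In the inductive-limit topology on $\CC$, supports are measured in $\G$.

Given a Haar system $\{\alpha^u\}$ on $\G$, the space $\CC$ is a normed $*$-algebra with
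\begin{gather*}
 F*G(\sigma)=\int_\G F(\tau)\vartheta_\tau(G(\tau^{-1}\sigma))\,d\alpha^{r(\sigma)}(\dot\tau),
 \qquad F^*(\sigma)=\vartheta_\sigma(F(\sigma^{-1})^*),\\
 \|F\|_I=\sup_u\max\Bigl\{\int_\G\|F(\sigma)\|\,d\alpha^u(\dot\sigma),
 \int_\G\|F(\sigma)\|\,d\alpha_u(\dot\sigma)\Bigr\}.
\end{gather*}
See \cite[\S2]{MW} and, for the nonseparable case, \cite{BHM2}. In particular,
\begin{equation}\label{eq:Star}
 F^**G(\sigma)=\int_\G\vartheta_\tau\bigl(F(\tau^{-1})^*G(\tau^{-1}\sigma)\bigr)\,d\alpha^{r(\sigma)}(\dot\tau).
\end{equation}
The full norm is again the largest $C^*$-seminorm dominated by $\|\cdot\|_I$. The reduced norm is the norm of left convolution on the Hilbert $\Gamma_0(\go;\E)$-module with inner product $\ip FG=(F^**G)|_{\go}$. That is,
\begin{equation}\label{eq:red}
 \|F\|_r^2\le c\iff\ip{F*G}{F*G}\le c\ip GG\quad\text{for all $G\in\CC$.}
\end{equation}
As usual, $\|F\|_r\le\|F\|_I$ by the Cauchy--Schwarz inequality. The completions are $C^*(\sys)$ and $C^*_r(\sys)$. Taking $\A=\go$ and $\E=\go\times\C$ gives $C^*(\Sigma)$ and $C^*_r(\Sigma)$.

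\begin{lemma}\label{lem:dense}
Let $V\subset\CC$ be a subspace that is closed under multiplication by $C_c(\G)$. If $\{F(\sigma):F\in V\}$ is dense in $E(r(\sigma))$ for every $\sigma$, then $V$ is dense in the inductive-limit topology.
\end{lemma}

\begin{proof}
Let $G\in\CC$ and $\epsilon>0$, and fix a compact neighbourhood $L$ of $K=p(\supp G)$. By upper semicontinuity, $K$ is covered by finitely many open sets $U_i\subset L$ on which $\|F_i-G\|<\epsilon$ for some $F_i\in V$. Choose $0\le\phi_i\in C_c(U_i)$ with $\sum\phi_i\le1$, with equality on $K$. Then $\sum\phi_iF_i\in V$ is supported over $L$ and is uniformly within $\epsilon$ of $G$.
\end{proof}

\section{Extensions by group bundles}\label{sec:ext}

From now on $\Sigma$ has a Haar system $\lambda$, and $\A$ is a wide normal subgroup bundle with a Haar system $\beta$. The first three lemmas construct the objects that appear in the theorem. They are due to the authors of \cite[\S2]{IKRSW}, and we prove them so that the argument is self-contained.

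\begin{lemma}\label{lem:haar}
There are a continuous homomorphism $\delta:\Sigma\to(0,\infty)$ and a Haar system $\alpha$ on $\G$ such that, for all $f\in C_c(\Sigma)$,
\begin{gather}
 Q(f)(\dot\sigma):=\int f(\sigma a)\,d\beta^{s(\sigma)}(a)
 =\delta(\sigma)\int f(a\sigma)\,d\beta^{r(\sigma)}(a),\label{eq:delta}\\
 \lambda^u(f)=\alpha^u(Q(f)).\label{eq:weil}
\end{gather}
The restriction of $\delta$ to $A(u)$ is its modular function.
\end{lemma}

\begin{proof}
Conjugation by $\sigma$ carries $\beta^{s(\sigma)}$ to a multiple $\delta(\sigma)\beta^{r(\sigma)}$, by uniqueness of Haar measure. This defines a homomorphism which satisfies \eqref{eq:delta} and restricts to the modular functions. By \eqref{eq:delta} it is locally a quotient of continuous functions.

For $e,f\in C_c(\Sigma)$, the substitution $\sigma\mapsto a^{-1}\sigma$ gives
\begin{align*}
 \lambda^u(Q(e)f)&=\iint\delta(\sigma)f(\sigma)e(a\sigma)\,d\lambda^u(\sigma)\,d\beta^u(a)\\
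 &=\iint\delta(\sigma)\delta(a)^{-1}f(a^{-1}\sigma)e(\sigma)\,d\lambda^u(\sigma)\,d\beta^u(a)
 =\lambda^u(Q(f)e).
\end{align*}
Given a compact $K\subset\G$, choose $0\le e_0\in C_c(\Sigma)$ with $Q(e_0)\ge1$ on $K$, and put $e=\max\{1,Q(e_0)\}^{-1}e_0$. Then $Q(e)=1$ on $K$, so $\phi=Q(\phi e)$ whenever $\supp\phi\subset K$. Taking $K=p(\supp f)$ in the display shows that $\lambda^u(f)=0$ if $Q(f)$ vanishes on $\G^u$. Hence \eqref{eq:weil} defines a positive Radon measure $\alpha^u$ on $\G^u$. Full support and continuity are inherited from $\lambda$. So is invariance, because $Q$ commutes with left translations.
\end{proof}

For $b\in C_c(\A)$ let $b_u=b|_{A(u)}$. For $h$ in $C_c(A(s(\sigma)))$ or in $C_c(A(s(t)))$ respectively, with $t\in\A$, put
\[
 \vartheta_\sigma(h)(a)=\delta(\sigma)h(\sigma^{-1}a\sigma)
 \quad\text{and}\quad
 (\kappa(t)h)(a)=\delta(t)^{1/2}h(t^{-1}a).
\]

\begin{lemma}\label{lem:system}
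The algebra $C^*(\A)$ is the section algebra of an upper-semicontinuous $C^*$-bundle $\E$ with fibres $C^*(A(u))$, with $b\in C_c(\A)$ corresponding to the section $u\mapsto b_u$. The maps $\vartheta$ and $\kappa$ extend to a twisted system on $\E$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:squares}, pointwise multiplication makes $C^*(\A)$ a $C_0(\go)$-algebra. Restriction maps $C_c(\A)$ onto $C_c(A(u))$ and decreases $I$-norms. So it decreases full norms, and \eqref{eq:fibre} gives $\|b_u\|\le\|b(u)\|$. On the other hand $u\mapsto\|b_u\|_I$ is continuous, so \eqref{eq:fibre} gives $\|b(u)\|\le\|b_u\|_I$. Thus $b_u\mapsto\|b(u)\|$ is a well-defined $C^*$-seminorm dominated by the $I$-norm, and $\|b(u)\|=\|b_u\|$.

We record a test for continuity. Let $Y$ be a locally compact Hausdorff space with a continuous map $q:Y\to\go$. Let $k$ be continuous on $Y*\A$ and compactly supported over each compact subset of $Y$. Then
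\begin{equation}\label{eq:test}
 y\mapsto k(y,\cdot)\quad\text{is continuous from $Y$ to $\E$.}
\end{equation}
Indeed, if $b\in C_c(\A)$ extends $k(y_0,\cdot)$, then $\|k(y,\cdot)-b_{q(y)}\|_I$ is continuous in $y$ and vanishes at $y_0$.

The map $\vartheta_\sigma$ is an $I$-norm preserving $*$-isomorphism, being induced by a group isomorphism, and $\vartheta_{\sigma\tau}=\vartheta_\sigma\vartheta_\tau$. By \eqref{eq:star}, $(\kappa(t)h)^**(\kappa(t)h')=h^**h'$, and clearly $\kappa(tt')=\kappa(t)\kappa(t')$. So $\kappa(t)$ is a unitary multiplier, and
\begin{equation}\label{eq:right}
 (h\kappa(t)^*)(a)=(\kappa(t)h^*)^*(a)=\delta(t)^{1/2}h(at).
\end{equation}
Both identities in \eqref{eq:twist} now follow by substitution. By \eqref{eq:test}, the maps $\sigma\mapsto\vartheta_\sigma(b_{s(\sigma)})$ and $t\mapsto\kappa(t)b_{s(t)}$ are continuous for $b\in C_c(\A)$. The $b_u$ are dense in each fibre and both actions are isometric, so the criterion in Section~\ref{sec:bundles} gives joint continuity.
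\end{proof}

Let $\CC=C_c(\sys)$ for this system. For $f\in C_c(\Sigma)$ define
\[
 j(f)(\sigma)(a)=\delta(\sigma)^{1/2}f(a\sigma)\qquad(a\in A(r(\sigma))).
\]
Let $\G*\Sigma=\{(\gamma,\sigma):r(\gamma)=r(\sigma)\}$. For $f,g\in C_c(\Sigma)$ define $H_{f,g}\in C_c(\G*\Sigma)$ by
\[
 H_{f,g}(\dot\tau,\sigma)=\int f(\tau a)\,g(a^{-1}\tau^{-1}\sigma)\,d\beta^{s(\tau)}(a).
\]
By \eqref{eq:weil}, for every continuous $\phi$ on $\G$,
\begin{equation}\label{eq:H}
 (\phi f)*g(\sigma)=\int\phi(\gamma)H_{f,g}(\gamma,\sigma)\,d\alpha^{r(\sigma)}(\gamma).
\end{equation}

\begin{lemma}\label{lem:j}
The map $j$ is an injective $*$-homomorphism from $C_c(\Sigma)$ to $\CC$. Its range is dense in the inductive-limit topology, and the seminorm $f\mapsto\|j(f)\|_I$ is continuous.
\end{lemma}

\begin{proof}
By \eqref{eq:test} and \eqref{eq:right}, $j(f)\in\CC$. Injectivity is clear. By \eqref{eq:delta},
\begin{align*}
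 \bigl(j(f)(\tau)*\vartheta_\tau(j(g)(\tau^{-1}\sigma))\bigr)(a')
 &=\delta(\sigma)^{1/2}\delta(\tau)\int f(a\tau)g(\tau^{-1}a^{-1}a'\sigma)\,d\beta^{r(\tau)}(a)\\
 &=\delta(\sigma)^{1/2}H_{f,g}(\dot\tau,a'\sigma).
\end{align*}
This is continuous and compactly supported in $(\dot\tau,a')$, so its $E(r(\sigma))$-valued integral over $\dot\tau$ can be computed pointwise. Thus \eqref{eq:H} gives $j(f)*j(g)=j(f*g)$. Also
\[
 j(f)^*(\sigma)(a)=\delta(\sigma)^{1/2}\,\overline{f(\sigma^{-1}a^{-1})}=j(f^*)(\sigma)(a).
\]
We have $j(\phi f)=\phi j(f)$, and by Tietze's theorem the $j(f)(\sigma)$ exhaust $C_c(A(r(\sigma)))$. So Lemma~\ref{lem:dense} gives density.

Finally, let $f$ be supported in a compact set $K$. Then $j(f)$ is supported over $p(K)$. For $\sigma\in K$, the function $j(f)(\sigma)$ is supported in $KK^{-1}\cap\A$ and bounded by $\|f\|_\infty\max_K\delta^{1/2}$. Hence $\|j(f)\|_I\le C_K\|f\|_\infty$.
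\end{proof}

\begin{thm}\label{thm:main}
Let $\Sigma$ be a locally compact Hausdorff groupoid with a Haar system, and let $\A$ be a wide normal subgroup bundle with a Haar system. Then $j$ is isometric for the full norms and extends to an isomorphism
\[
 C^*(\Sigma)\cong C^*(\sys).
\]
If each group $A(u)$ is amenable, and in particular if $\A$ is amenable, then $j$ is isometric for the reduced norms and extends to an isomorphism
\[
 C^*_r(\Sigma)\cong C^*_r(\sys).
\]
\end{thm}

\begin{remark}\label{rem:earlier}
For second countable $\Sigma$ this is \cite[Theorem~2.11]{IKRSW}. The proof there applies Renault's disintegration theorem \cite{Ren87}, transfers the resulting quasi-invariant measure from $\Sigma$ to $\G$, uses work of Ramsay to choose modular functions, and builds and integrates a Borel $*$-functor. The reduced case is handled with tensor products of correspondences. Renault \cite[Theorem~2.3]{Ren20} gives a shorter account for the full norm, and allows a twist. He matches the measurable representations of the two systems, quoting the disintegration theorem and the transfer of quasi-invariance. As noted in \cite[Remark~2.13]{IKRSW}, the statement for full norms can also be extracted from the theorem of Buss and Meyer on groupoid fibrations \cite[Theorem~6.2]{BM}. The proof below uses none of these results.
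\end{remark}

We need a little more notation. For $b\in C_c(\A)$ and $f,g\in C_c(\Sigma)$ put $\ip fg_\A=(f^**g)|_\A$ and
\[
 b\cdot g(\sigma)=\int b(a)g(a^{-1}\sigma)\,d\beta^{r(\sigma)}(a),\qquad
 g\cdot b(\sigma)=\int g(\sigma a)b(a^{-1})\,d\beta^{s(\sigma)}(a).
\]
Then $(b\cdot g)^*=g^*\cdot b^*$, and Fubini's theorem gives
\begin{equation}\label{eq:module}
 f*(g\cdot b)=(f*g)\cdot b\quad\text{and}\quad
 \ip{g\cdot b}{g\cdot b}_\A=b^**\ip gg_\A*b.
\end{equation}
Since $j(b\cdot g)(\sigma)=b_{r(\sigma)}*j(g)(\sigma)$, the formula $b\cdot g$ defines a left action, and \eqref{eq:Star} gives
\begin{equation}\label{eq:adjoint}
 (b\cdot g)^**h=g^**(b^*\cdot h).
\end{equation}
Since $j(f)(u)=f|_{A(u)}$, we also have
\begin{equation}\label{eq:ip}
 \ip fg_\A=\ip{j(f)}{j(g)}\quad\text{in $C^*(\A)$.}
\end{equation}

The next lemma is the main step. For $\phi\in C_c(\G)$ write $\|\phi\|_2^2=\sup_u\alpha^u(|\phi|^2)$.

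\begin{lemma}\label{lem:CS}
Let $N$ be a continuous $C^*$-seminorm on $C_c(\Sigma)$. For all $f,g\in C_c(\Sigma)$ and $\phi\in C_c(\G)$,
\[
 N\bigl((\phi f)*g\bigr)^2\le\|\phi\|_2^2\;N\bigl(g^**(\ip ff_\A\cdot g)\bigr).
\]
\end{lemma}

\begin{proof}
For $H\in C_c(\G*\Sigma)$ define $H^\phi$ and $[H]$ in $C_c(\Sigma)$ by
\begin{align*}
 H^\phi(\sigma)&=\int\phi(\gamma)H(\gamma,\sigma)\,d\alpha^{r(\sigma)}(\gamma),\\
 [H](\rho)&=\iint\overline{H(\gamma,\sigma)}\,H(\gamma,\sigma\rho)\,
 d\alpha^{r(\sigma)}(\gamma)\,d\lambda_{r(\rho)}(\sigma).
\end{align*}
We claim that
\begin{equation}\label{eq:claim}
 N(H^\phi)^2\le\|\phi\|_2^2\,N([H]).
\end{equation}
Both sides respect convergence in the inductive-limit topology, so we may assume that $H(\gamma,\sigma)=\sum_i\phi_i(\gamma)g_i(\sigma)$ with $\phi_i\in C_c(\G)$ and $g_i\in C_c(\Sigma)$. Put $v_i(u)=\alpha^u(\phi\phi_i)$ and
\[
 m_{ik}(u)=\|\phi\|_2^2\,\alpha^u(\bar\phi_i\phi_k)-\overline{v_i(u)}v_k(u).
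\]
The matrix $m(u)$ is positive semidefinite, by the Cauchy--Schwarz inequality in $L^2(\alpha^u)$. Since $H^\phi=\sum_i(v_i\circ r)g_i$, formula \eqref{eq:star} gives
\[
 \|\phi\|_2^2\,[H]-(H^\phi)^**H^\phi=\sum_{i,k}g_i^**\bigl((m_{ik}\circ r)g_k\bigr).
\]
By Lemma~\ref{lem:squares} this is positive in the $C^*$-algebra defined by $N$, and \eqref{eq:claim} follows.

Now take $H=H_{f,g}$, so that $H^\phi=(\phi f)*g$ by \eqref{eq:H}. To compute $[H](\rho)$, let $u=r(\rho)$, expand the factor $\overline{H(\gamma,\sigma)}$ and use \eqref{eq:weil}. Then substitute $\tau=\sigma\theta^{-1}$, interchange the integrals, and substitute $\sigma=\tau\theta$:
\begin{align*}
 [H](\rho)
 &=\iint\overline{f(\tau)g(\tau^{-1}\sigma)}\,H(\dot\tau,\sigma\rho)\,
   d\lambda^{r(\sigma)}(\tau)\,d\lambda_u(\sigma)\\
 &=\iint\overline{f(\sigma\theta^{-1})g(\theta)}\,H(p(\sigma\theta^{-1}),\sigma\rho)\,
   d\lambda_u(\theta)\,d\lambda_u(\sigma)\\
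 &=\int\overline{g(\theta)}\int\overline{f(\tau)}\,H(\dot\tau,\tau\theta\rho)\,
   d\lambda_{r(\theta)}(\tau)\,d\lambda_u(\theta).
\end{align*}
By \eqref{eq:star}, the last inner integral is
\[
 \iint\overline{f(\tau)}f(\tau a)\,g(a^{-1}\theta\rho)\,
 d\lambda_{r(\theta)}(\tau)\,d\beta^{r(\theta)}(a)=(\ip ff_\A\cdot g)(\theta\rho).
\]
Therefore $[H]=g^**(\ip ff_\A\cdot g)$, and \eqref{eq:claim} is the assertion of the lemma.
\end{proof}

\begin{prop}\label{prop:key}
Let $N$ be a continuous $C^*$-seminorm on $C_c(\Sigma)$ such that $N(b\cdot g)\le\|b\|_{C^*(\A)}N(g)$ for all $b\in C_c(\A)$ and $g\in C_c(\Sigma)$. Then $N(f)\le\|j(f)\|_I$ for all $f\in C_c(\Sigma)$.
\end{prop}

\begin{proof}
Taking $g=(\phi f)^*$ in Lemma~\ref{lem:CS} and cancelling $N(\phi f)^2$ gives
\begin{equation}\label{eq:key}
 N(\phi f)^2\le\|\phi\|_2^2\,\|\ip ff_\A\|_{C^*(\A)}
 \le\|\phi\|_2^2\,\sup_u\int\|j(f)(\sigma)\|^2\,d\alpha_u(\dot\sigma),
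\end{equation}
where the second inequality comes from \eqref{eq:ip} and \eqref{eq:Star}.

Now fix $f$ and $c>\|j(f)\|_I$. The function $n(\dot\sigma)=\|j(f)(\sigma)\|$ is upper semicontinuous and vanishes off the compact set $K=p(\supp f)$. So the functions $0\le\psi\in C_c(\G)$ with $\psi>n$ on $K$ form a downward directed family with pointwise infimum $n$. By monotone convergence for Radon measures \cite[Proposition~7.12]{Fol}, $\inf_\psi\alpha^u(\psi)=\alpha^u(n)<c$ for each $u$. Thus the compact sets $\{u:\alpha^u(\psi)\ge c\}$ are directed downward and have empty intersection, so one of them is empty.

For that $\psi$, write $f=\psi^{1/2}f_1$ with $f_1=\psi^{-1/2}f\in C_c(\Sigma)$. Then $\|\psi^{1/2}\|_2^2\le c$ and $\|j(f_1)(\sigma)\|^2\le n(\dot\sigma)$. Applying \eqref{eq:key} to $\psi^{1/2}$ and $f_1$ gives $N(f)^2\le c\,\sup_u\alpha_u(n)\le c^2$.
\end{proof}

We apply the proposition twice, first to the trivial bundle.

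\begin{cor}\label{cor:auto}
Every continuous $C^*$-seminorm on $C_c(\Sigma)$ is dominated by the $I$-norm, and hence by the full norm.
\end{cor}

\begin{proof}
Take $\A=\go$, with point masses as Haar system. Then $j$ is the identity map, $C^*(\A)=C_0(\go)$ and $b\cdot g=(b\circ r)g$. Lemma~\ref{lem:squares} supplies the hypothesis of Proposition~\ref{prop:key}.
\end{proof}

For general $\A$, the next lemma shows that the full norm satisfies that hypothesis.

\begin{lemma}\label{lem:mult}
For $b\in C_c(\A)$ and $g\in C_c(\Sigma)$ we have $\|b\cdot g\|\le\|b\|_{C^*(\A)}\|g\|$.
\end{lemma}

\begin{proof}
Left invariance of $\lambda$ and $\beta$ gives $\lambda^u(|b\cdot g|)\le\|b\|_I\lambda^u(|g|)$ and $Q(|g\cdot b|)\le\|b\|_IQ(|g|)$. Using \eqref{eq:weil} and $(b\cdot g)^*=g^*\cdot b^*$, we get $\|b\cdot g\|_I\le\|b\|_I\|g\|_I$.

Suppose that $\|g\|\le1$. By \eqref{eq:adjoint}, $\|b\cdot g\|^2\le\|(b^**b)\cdot g\|$. Iterating, we find for every power $n$ of $2$ that
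\[
 \|b\cdot g\|^{2n}\le\|(b^**b)^n\cdot g\|\le\|b\|_I^{2n}\|g\|_I .
\]
Hence $\|b\cdot g\|\le\|b\|_I$. So the left action extends to an $I$-norm decreasing $*$-homomorphism from $C_c(\A)$ to $M(C^*(\Sigma))$. Such a map decreases the full norm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:j}, $f\mapsto\|j(f)\|$ is a continuous $C^*$-seminorm. So $\|j(f)\|\le\|f\|$ by Corollary~\ref{cor:auto}. Conversely, Lemma~\ref{lem:mult} and Proposition~\ref{prop:key} give $\|f\|\le\|j(f)\|_I$. Since $j$ has dense range, $j^{-1}$ extends to an $I$-norm decreasing $*$-homomorphism $\CC\to C^*(\Sigma)$, and therefore $\|f\|\le\|j(f)\|$. Thus $j$ is isometric with dense range, which proves the first statement.

For the reduced norms, fix $f\in C_c(\Sigma)$ and $c\ge0$, and for $g\in C_c(\Sigma)$ put
\[
 w_g=c\ip gg_\A-\ip{f*g}{f*g}_\A\in C_c(\A).
\]
By \eqref{eq:red}, \eqref{eq:ip} and the density of the range of $j$,
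\begin{align*}
 \|f\|_r^2\le c&\iff w_g(u)\ge0\text{ for all $g$ and all $u\in\go$,}\\
 \|j(f)\|_r^2\le c&\iff w_g\ge0\text{ in $C^*(\A)$ for all $g$.}
\end{align*}
Positivity in $C^*(\A)$ can be tested in the fibres. As $A(u)$ is amenable, the regular representation of $C^*(A(u))$ on $L^2(\beta_u)$ is faithful, by Hulanicki's theorem \cite[Appendix~A]{Wil}. So $w\in C_c(\A)$ is positive in $C^*(\A)$ if and only if
\[
 (b^**w*b)(u)=\iint\overline{b(x)}\,w(xy^{-1})\,b(y)\,d\beta_u(x)\,d\beta_u(y)\ge0
\]
for all $b\in C_c(\A)$ and all $u$. By \eqref{eq:module}, $b^**w_g*b=w_{g\cdot b}$, so the first condition on the $w_g$ implies the second. Letting $b\ge0$ concentrate at $u$ with $\beta_u(b)=1$ shows that the second implies the first. Hence $\|f\|_r=\|j(f)\|_r$, and the range of $j$ is again dense.
\end{proof}

\begin{remark}\label{rem:credit}
Corollary~\ref{cor:auto} is known. It is a consequence of the disintegration theorem \cite{Ren87} in the second countable case, and is due to Buss, Holkar and Meyer \cite{BHM1} in general. Their work is the closest in method to ours. For $\A=\go$, the computation of $[H_{f,g}]$ is the change of variables behind the unitary that they associate to a representation in \cite[\S5]{BHM1}. Lemma~\ref{lem:CS} is a version relative to $\A$, with only an inequality retained. For groups, the same computation underlies Fell's equivalence $\operatorname{Ind}\operatorname{Res}\pi\cong\pi\otimes\operatorname{Ind}1$. Factoring $f$ into two square-integrable pieces is the standard route to $I$-norm estimates \cite{Ren80,BHM1}. Lemma~\ref{lem:mult} is also standard (compare \cite[\S II.2]{Ren80}), as are the square-root and iteration devices in Lemmas~\ref{lem:squares} and~\ref{lem:mult}.
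\end{remark}

\section{The abelian case}\label{sec:abelian}

Suppose now that each $A(u)$ is abelian. By Lemma~\ref{lem:system}, $C^*(\A)\cong C_0(\hA)$, where the spectrum $\hA$ is fibred over $\go$ by the dual groups of the $A(u)$. We normalize the Gelfand transform by $\hat h(\chi)=\int h\bar\chi\,d\beta^u$.

\subsection{The dual $\T$-groupoid}

We recall the construction of \cite[\S3.1]{IKRSW}. Put $(\chi\cdot\sigma)(a)=\chi(\sigma a\sigma^{-1})$. Then
\begin{equation}\label{eq:fourier}
 \widehat{\vartheta_\sigma(e)}(\chi)=\hat e(\chi\cdot\sigma)
 \quad\text{and}\quad
 \widehat{\kappa(t)e}(\chi)=\overline{\chi(t)}\,\hat e(\chi).
\end{equation}
The function $(\chi,e)\mapsto\hat e(\chi)$ is continuous on $\hA*\E$, as one sees by approximating $e$ by the values of a section. So \eqref{eq:fourier} and Lemma~\ref{lem:system} show that $\chi\cdot\sigma$ and $\chi(t)$ are jointly continuous. The action of $\Sigma$ on $\hA$ factors through $\G$, and the transformation groupoid $\hacg$ inherits a Haar system from $\alpha$.

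Write the elements of the groupoid $(\hA\rtimes\Sigma)\times\T$ as $(\chi,z,\sigma)$. The triples $(\chi,\overline{\chi(a)},a)$ with $a\in\A$ form a wide normal subgroup bundle, with a Haar system coming from $\beta$. Let $\hS$ be the quotient groupoid, so that $[\chi,z,a\sigma]=[\chi,\chi(a)z,\sigma]$. The compact group $\T$ acts freely and centrally on $\hS$ with quotient $\hacg$. Thus $\hS$ is a $\T$-groupoid over $\hacg$. It has a Haar system given by averaging over $\T$ and then integrating over $\hacg$.

Let $D=C_c(\hacg;\hS)$ be the $*$-subalgebra of $C_c(\hS)$ consisting of the functions with $F(zx)=zF(x)$. Its full norm is defined from the $I$-norm as before. Its reduced norm is defined by \eqref{eq:red}, with the $C_0(\hA)$-valued inner product $(F^**G)|_{\hA}$. The completions are $C^*(\hacg;\hS)$ and $C^*_r(\hacg;\hS)$.

Writing $F(\chi,\sigma)=F[\chi,1,\sigma]$ identifies $D$ with the continuous functions on $\hA\rtimes\Sigma$ that satisfy $F(\chi,a\sigma)=\chi(a)F(\chi,\sigma)$ and whose support has compact image in $\hacg$. The operations become
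\begin{equation}\label{eq:D}
\begin{gathered}
 F*G(\chi,\sigma)=\int F(\chi,\tau)G(\chi\cdot\tau,\tau^{-1}\sigma)\,d\alpha^{r(\sigma)}(\dot\tau),\\
 F^*(\chi,\sigma)=\overline{F(\chi\cdot\sigma,\sigma^{-1})}.
\end{gathered}
\end{equation}

\subsection{Identifying the algebras}

For $F\in D$, let $\check F(\sigma)\in E(r(\sigma))$ be the element with Gelfand transform $F(\cdot,\sigma)$.

\begin{prop}\label{prop:gelfand}
The map $F\mapsto\check F$ extends to isomorphisms
\[
 C^*(\hacg;\hS)\cong C^*(\sys)\quad\text{and}\quad C^*_r(\hacg;\hS)\cong C^*_r(\sys).
\]
\end{prop}

\begin{proof}
Extend $F(\cdot,\sigma_0)$ to $k\in C_c(\hA)\subset C^*(\A)$. By compactness of supports, $\|\check F(\sigma)-k(r(\sigma))\|\to0$ as $\sigma\to\sigma_0$, where $k$ is viewed as a section of $\E$. So $\check F$ is continuous. By \eqref{eq:fourier} and \eqref{eq:D}, $F\mapsto\check F$ is an injective $*$-homomorphism into $\CC$. Its range is a $C_c(\G)$-module containing $\sigma\mapsto k(r(\sigma))j(f)(\sigma)$ for all $k\in C_c(\hA)$ and $f\in C_c(\Sigma)$, so it is dense by Lemma~\ref{lem:dense}. The map preserves inner products, so it preserves reduced norms by \eqref{eq:red}.

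Since $|F(\chi,\sigma)|\le\|\check F(\sigma)\|$, we have $\|F\|\le\|F\|_I\le\|\check F\|_I$. As in the proof of Theorem~\ref{thm:main}, density gives $\|F\|\le\|\check F\|$.

For the converse, define $P:C_c(\hS)\to D$ by $Ph(x)=\int_\T\bar z\,h(zx)\,dz$. This is a $*$-preserving projection onto $D$, and $P(h*h')=Ph*h'=h*Ph'$ because $\T$ is central. So $P$ is a $*$-homomorphism, and $h\mapsto\|(Ph)^\vee\|$ is a continuous $C^*$-seminorm on $C_c(\hS)$. Corollary~\ref{cor:auto}, applied to the groupoid $\hS$, gives $\|\check F\|\le\|F\|_I$ for $F\in D$. Hence $\|\check F\|\le\|F\|$.
\end{proof}

As in \cite{IKRSW}, we use the proposition to regard the Gelfand transform of any element of $\CC$ as an element of $C^*(\hacg;\hS)$ and of $C^*_r(\hacg;\hS)$. The transform of $j(f)$ is
\[
 \Phi(f)(\chi,\sigma)=\delta(\sigma)^{1/2}\int f(a\sigma)\overline{\chi(a)}\,d\beta^{r(\sigma)}(a).
\]
Abelian groups are amenable, so Theorem~\ref{thm:main} and Proposition~\ref{prop:gelfand} together prove the following. For second countable $\Sigma$ it is \cite[Theorem~3.3]{IKRSW}.

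\begin{thm}\label{thm:abelian}
Let $\Sigma$ be a locally compact Hausdorff groupoid with a Haar system, and let $\A$ be an abelian wide normal subgroup bundle with a Haar system. Then $\Phi$ extends to isomorphisms
\[
 C^*(\Sigma)\cong C^*(\hacg;\hS)\quad\text{and}\quad C^*_r(\Sigma)\cong C^*_r(\hacg;\hS).
\]
\end{thm}

\begin{remark}
Other proofs of statements like the first half of Proposition~\ref{prop:gelfand} compare representations. See \cite[\S3]{Ren20}, and the treatment of transformation groupoids in \cite{BHM2}.
\end{remark}

\section{Consequences and examples}\label{sec:examples}

\subsection{The choice of full norm}

The full norm is often defined using all representations that are continuous from the inductive-limit topology to the weak operator topology. By uniform boundedness, each of these gives a continuous $C^*$-seminorm. So on $C_c(\Sigma)$ the two definitions agree by Corollary~\ref{cor:auto}, and on $D$ they agree by composing with $P$. If $N$ is a continuous $C^*$-seminorm on $\CC$, then $N\circ j$ is continuous by the proof of Lemma~\ref{lem:j}. Hence $N(j(f))\le\|f\|\le\|j(f)\|_I$, and $N\le\|\cdot\|_I$ by density. Our theorems therefore hold for either definition.

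\subsection{Comparison of $I$-norms}

\begin{example}
Neither $j$ nor $j^{-1}$ need be bounded for the $I$-norms. If $\Sigma=\A=\Z$, then $\|f\|_I=\|f\|_1$ while $\|j(f)\|_I=\|\hat f\|_\infty$. For the other direction let $\Sigma=\R^2\rtimes\Z$, where the generator acts by $\operatorname{diag}(2,1/2)$, and let $\A$ be the first coordinate axis. Then $\Sigma$ is unimodular, and $\delta$ takes each value $2^n$ on one coset of $\R^2$. For $f\ge0$, \eqref{eq:delta} gives $\|j(f)(\sigma)\|=\delta(\sigma)^{-1/2}Q(f)(\dot\sigma)$. So if $f\ge0$ is supported where $\delta=2^{-n}$, then $\|j(f)\|_I\ge2^{n/2}\|f\|_I$.
\end{example}

\begin{example}
The inequality $\|F\|_I\le\|\check F\|_I$ can be strict. Let $\Sigma=\Z/2\times\Z/2$ with $\A$ the first factor, and use counting measures. Write $\hA=\{\chi_0,\chi_1\}$, and choose $F\in D$ so that $|F|$ is the indicator function of $\{(\chi_0,0),(\chi_1,1)\}\subset\hA\times\G$. Then $\|F\|_I=1$ and $\|\check F\|_I=2$. The proof of Proposition~3.2 in the version of \cite{IKRSW} dated 6 November 2020 asserts that these two norms are always equal. The last paragraph of the proof of Proposition~\ref{prop:gelfand} replaces that step.
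\end{example}

\end{document}
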